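# Online Algorithm for Integral Bipartite Matchings in Graphs of Bounded Degree: The Best Ratio Is $1-1/e+\Theta(1/d)$

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider randomized algorithms for online bipartite matching when every arriving vertex has at most $d$ neighbors. For fractional matchings, the best competitive ratio is $1-(1-1/d)^d$. For integral matchings, Bhangale, Chakraborty, and Harsha determined the best ratio for $d=2$, but to our knowledge it was open whether the classical ratio $1-1/e$ can be beaten for every $d$. We prove that it can, and that the best integral ratio is $1-1/e+\Theta(1/d)$. Our algorithm does not need to know $d$, and its advantage over $1-1/e$ also has the optimal order on graphs of bounded offline degree and of bounded arboricity. We further prove that for every $d\ge2$ the best integral ratio is smaller than the best fractional ratio by $\Theta(1/d)$.

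## 1 Introduction

Many allocation tasks ask us to assign requests to resources before the later requests are known. In most of them, a single request is compatible with only a few resources. It is natural to ask how much this sparsity helps.

We work in the model of Karp, Vazirani, and Vazirani [KVV90]. An adversary fixes a bipartite graph $G=(L,R,E)$ and an order of $R$ in advance. The *offline* vertices $L$ are known, and the *online* vertices $R$ arrive one by one with their edges. An integral algorithm must match each arriving vertex to an unmatched neighbor or leave it unmatched for good. A fractional algorithm instead distributes at most one unit among the neighbors, each of which has capacity one. An algorithm has competitive ratio $\Gamma$ if its expected value is always at least $\Gamma$ times the size of a maximum matching.

Without degree restrictions, the best ratio is $1-1/e$ for both kinds of algorithms, and the integral algorithm Ranking attains it [KVV90]. If online degrees are at most $d$, the best fractional ratio rises to
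$$1-\left(1-\frac1d\right)^d=1-\frac1e+\frac1{2ed}+O\!\left(\frac1{d^2}\right)$$
[BJN07, ACR17]. Let $\Gamma_d$ be the best ratio of randomized integral algorithms on the same graphs. Bhangale, Chakraborty, and Harsha [BCH25] proved that $\Gamma_2\approx0.7178$, which is below the fractional value $3/4$. This leaves two questions for larger $d$. Does an integral algorithm always gain from the degree bound, and at what rate? Does it always gain less than a fractional algorithm?

### 1.1 Our Results

We answer both questions. For every $d\ge2$, we prove
$$1-\frac1e+\frac1{4000(d+100)}\;\le\;\Gamma_d\;\le\;1-\left(1-\frac1d\right)^d-\frac1{729\,d}.$$
Thus the advantage of integral algorithms over $1-1/e$ and their distance from the fractional ratio are both $\Theta(1/d)$. We determine the order of these quantities, but not their leading constants.

The lower bound comes from one algorithm for all graphs (Theorem 3.3). Its guarantee depends only on the average degree of the subgraph induced by the vertices of a maximum matching. It follows that the best ratio is also $1-1/e+\Theta(1/d)$ on graphs of offline degree at most $d$, and on graphs of arboricity at most $d$ (Corollary 3.4). The upper bound is Theorem 4.1.

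### 1.2 Related Work

Buchbinder, Jain, and Naor [BJN07] gave the fractional algorithm for online degree $d$, and Azar, Cohen, and Roytman [ACR17] gave a matching hardness result. The closest work on integral algorithms is [BCH25]. Feige [Fei19] showed that on a randomly permuted $n\times n$ upper triangular graph, every integral algorithm matches at most $(1-1/e)n+1-2/e+O(1/n!)$ vertices in expectation.

Another line of work also assumes a *lower* bound on the offline degrees; see [NW18, CW18, CP23, FLWZ25]. The integral guarantees there depend on this assumption, which we do not make.

Online correlated selection rounds fractional decisions as they are made. The multiway scheme of Gao et al. [GHH+21] gives the ratio $0.593$ for unweighted matching; see [HPYZ26] for more recent work on this technique. Buchbinder, Naor, and Wajc [BNW23] identified classes of fractional algorithms that can be rounded without loss.

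For edge arrivals, Pashkovich and Snow [PS26] gave an optimal fractional algorithm for maximum degree three, matching a bound of Buchbinder, Segev, and Tkach [BST19]. They also separated integral from fractional algorithms in that model.

### 1.3 Our Techniques

Our approach resembles that of [PS26]. That work reads off the values that a hard instance forces on an optimal algorithm and reproduces them on arbitrary inputs. Arrivals that do not fit the pattern get a type of their own, and a vertex cover with the same total as the matching certifies the guarantee.

In our model, the hard instance calls for raising the neighbors of each arrival evenly. An integral algorithm cannot do so all the way, as Theorem 4.1 shows. We therefore follow the pattern only on the first $1/200$ of the capacity of each offline vertex, and we run Ranking on the rest. The first part earns a surplus in the cover, proportional to the sum of the squared increments.

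The main work is to show that the correlations created by the first part cost Ranking less than this surplus. We bound that cost by the influence of single vertices on the outcome of Ranking. We then show that the matrix of these influences has row and column sums at most one.

The cover for the Ranking part is that of Devanur, Jain, and Kleinberg [DJK13]. The induction over sets in Appendix A follows [GHH+21]. The row-sum bound is a differentiation argument in the spirit of the Margulis–Russo formula.

## 2 Our Algorithm

We begin with the instances that guide the design, and then define the values that the algorithm uses. We identify the online vertices with the rounds $1,\dots,n$, and write $N(r)$ for the set of neighbors of $r$.

### 2.1 Phased Instances

Fix $d\ge2$ and a number of phases $T$. There are $d^{T+1}$ offline vertices, split into *groups* of size $d$ that are indexed by the vectors in $\{1,\dots,d\}^T$. A group is *active* in phase $t$ if its first $t-1$ coordinates are all smaller than $d$. Phase $t$ has three steps.

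1. For each active group, an online vertex arrives that is adjacent to its $d$ members.
2. In each active group, a uniformly random member *retires* and gets no further edges.
3. The active groups are split into *blocks* of $d$ groups that differ only in coordinate $t$. In each block, the group with $t$-th coordinate $d$ is dissolved. Its $d-1$ remaining members join the other $d-1$ groups by a uniformly random bijection.

All random choices are independent. These instances are a version of the fractional hard instances of [ACR17] with a prescribed regrouping. For $d=2$ they correspond to the instances of [BCH25].

Put $W_t=(1-1/d)^{t-1}$. Phase $t$ has $d^TW_t$ active groups. Matching each online vertex to the member that retires right after it gives a matching of size $d^{T+1}(1-W_{T+1})$.

### 2.2 Fractional Matching in Phased Instances

After phase $t$, the expected load of an active vertex is at most $\min\{1,t/d\}$. As $T\to\infty$, this bounds the fractional ratio by
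$$\sum_{t\ge1}\frac{W_t}{d}\min\left\{1,\frac td\right\}=1-\left(1-\frac1d\right)^d. \tag{1}$$
The bound is met by adding $1/d$ to each neighbor in each of the first $d$ phases. On a general graph, the corresponding rule raises the least loaded neighbors to a common level.

The following is only motivation. The analysis that gives $1-1/e$ prices a whole step at the level where it ends. An increment of size $\delta$ lies below that level by $\delta/2$ on average. A round with increments $\delta_l$ thus has a surplus of order $\sum_l\delta_l^2$, which is at least $1/d$ when the increments sum to one. We want to keep a part of this surplus.

### 2.3 Levels and Weights

Let
$$w=\frac1{200},\qquad c(\delta)=\delta+2w\delta^2,\qquad g(y)=e^{y-1}.$$
Each offline vertex $l$ has a deterministic *level* $x_l^r\in[0,w]$ after round $r$, with $x_l^0=0$. Let $t_r$ be the largest $t\in[0,w]$ such that
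$$\sum_{l\in N(r)}c\big((t-x_l^{r-1})^+\big)\le1.$$
Set $\delta_{lr}=(t_r-x_l^{r-1})^+$ for $l\in N(r)$, and $\delta_{lr}=0$ otherwise. Then define
$$x_l^r=x_l^{r-1}+\delta_{lr},\qquad a_{lr}=\frac{c(\delta_{lr})}{1-x_l^{r-1}},\qquad \pi_r=1-\sum_{l}c(\delta_{lr}),\qquad V_r=\sum_l\delta_{lr}^2.$$
We call $a_{lr}$ the *weight* of $l$ in round $r$. We write $x_l=x_l^n$ for the final level.

### 2.4 Arrival Types

There are three types of rounds.

- If $\pi_r=0$, the round is spent entirely on raising levels, as in Section 2.2.
- If $\pi_r=1$, all neighbors are already at level $w$, and the round is left to Ranking.
- If $0<\pi_r<1$, the round brings all neighbors to level $w$ and has some capacity left. It has to be shared between the two rules.

To treat the types together, we give each round $r$ a *token* $\hat r$. It has weight $a_{\hat rr}=\pi_r$ in round $r$ and weight zero in all other rounds. The offline vertices and the tokens form the set $I$ of *items*. For $Z\subseteq I$, put
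$$H_r(Z)=\sum_{k\in Z}a_{kr}.$$
We write $Z-k$ for $Z\setminus\{k\}$.

## 3 Algorithm Definition and Main Properties

> **Algorithm 1.** Draw independent uniform *ranks* $y_l\in[w,1]$ for $l\in L$, and let $Z_0=I$. When $r$ arrives:
>
> 1. Compute the values of Section 2.3 for round $r$.
> 2. *Pick* at most one item, where $k\in Z_{r-1}$ is picked with probability $a_{kr}/\max\{H_r(Z_{r-1}),1/2\}$. Obtain $Z_r$ from $Z_{r-1}$ by removing the picked item, if any.
> 3. If an offline vertex is picked, match $r$ to it.
> 4. If $\hat r$ is picked, match $r$ to its unmatched neighbor of smallest rank, if there is one.

Tokens of future rounds have weight zero in round $r$, so the algorithm is online. Let $\mathrm{ALG}$ be the size of its output.

For $Z\subseteq I$, let $\mathrm{Rank}(Z)$ be the run of Ranking on the offline vertices in $Z$ and the online vertices $r$ with $\hat r\notin Z$. In this run, each of these online vertices in turn takes its unmatched neighbor of smallest rank.

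**Observation 1.** Let $\omega=0.0051$. The following hold.

1. For $l\in L$ and every $r$, we have $\sum_{r'}a_{lr'}\le\omega$, $\;\sum_{l'\in L}a_{l'r}\le1/(1-w)$, and $a_{lr}\le1.0051\,\delta_{lr}$.
2. If $\pi_r>0$, then $t_r=w$ and all neighbors of $r$ have weight zero in all later rounds.
3. The picks are independent of the ranks, and the output is a matching. The edges chosen in line 4 are those of $\mathrm{Rank}(Z_n)$.

Part 1 follows from $\sum_r\delta_{lr}\le w$ and $c(\delta)\le(1+2w^2)\delta$ for $\delta\le w$. Part 2 follows from the maximality of $t_r$. For part 3, note that once $\hat r$ is picked, no neighbor of $r$ is picked any more.

Let $s_j$ be the rank of the partner of $j$ in $\mathrm{Rank}(Z)$, with $s_j=1$ if there is none. Define
$$f_j(Z)=\begin{cases}\mathbb E_y[g(s_j)-g(w)]&\text{if }\hat j\notin Z,\\0&\text{otherwise,}\end{cases}$$
where $\mathbb E_y$ averages over the ranks. Finally, let
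$$m_l=\Pr[l\text{ is picked}],\qquad h_l=\mathbb E\big[g(y_l)\,\mathbf 1\{l\text{ is matched in line 4}\}\big],\qquad \bar f_j=\mathbb E f_j(Z_n).$$

The next lemma contains all the probabilistic facts that we need. Property P1 is proved in Appendix A, and P2 in Appendices B and C.

**Lemma 3.1 (Main Properties).** *On every input, Algorithm 1 has the following properties.*

- **P1.** *We have $m_l\ge x_l$ for all $l\in L$, and $\Pr[\hat r\text{ is picked}]\ge\pi_r$ for all $r$.*
- **P2.** *Every matching $M$ of $G$ satisfies*
$$\sum_{ij\in M}\big(h_i+m_i-x_i-\bar f_j\big)\ge-0.06\sum_rV_r.$$

### 3.1 The Fractional Cover

Let $0<\gamma\le2.5\cdot10^{-6}$ be a parameter of the analysis, and let $\theta=0.1139-40000\gamma>0$. For $x\in[0,w]$, define the increasing function
$$A(x)=g(x)-\frac1e+\gamma-\gamma\frac{(w-x)^2}{w^2}.$$
Note that $A(0)=0$. We assign the values
$$\alpha_l=A(x_l)+(m_l-x_l)+h_l,$$
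$$\beta_r=\sum_l\int_{t_r-\delta_{lr}}^{t_r}\big(1-A'(u)\big)\,du+\Pr[\hat r\text{ is picked}]\,(1-g(w))-\bar f_r.$$

**Lemma 3.2.** *The following hold.*

1. $\sum_l\alpha_l+\sum_r\beta_r=\mathbb E[\mathrm{ALG}]$.
2. *For all $l$ and $r$, we have $\alpha_l\ge x_l/e$ and $\beta_r\ge0.06\,V_r$.*
3. *Every edge $ij$ satisfies*
$$\alpha_i+\beta_j\ge1-\frac1e+\gamma-401\gamma\,\mathbf 1\{t_j<w\}+(\theta+0.06)V_j+\big(h_i+m_i-x_i-\bar f_j\big).$$

*Proof.* For a fixed $l$, the intervals of integration partition $[0,x_l]$. So the integrals and the terms $A(x_l)+m_l-x_l$ add up to $\sum_lm_l$, the expected number of edges from line 3.

The last two terms of $\beta_r$ equal $\mathbb E[\mathbf 1\{\hat r\text{ is picked}\}(1-g(s_r))]\ge0$. Since $g(1)=1$, these terms and the values $h_l$ add up to the expected number of edges from line 4. This proves part 1.

We have $A'(u)=g(u)+2\gamma(w-u)/w^2\in[1/e,\,0.4]$. Together with P1 and $V_r\le\sum_l\delta_{lr}$, this gives part 2.

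For part 3, let $t=t_j$ and $q=\sum_l\delta_{lj}=1-\pi_j-2wV_j$. For $0\le u\le t$ we have $g(u)\le g(t)-(t-u)/e$. Hence the integrals in $\beta_j$ add up to at least
$$q\,(1-g(t))-\frac{2\gamma(w-t)}{w^2}+\left(\frac1{2e}-\frac\gamma{w^2}\right)V_j.$$
Either $\pi_j=0$ or $t=w$, so
$$q\,(1-g(t))+\pi_j(1-g(w))=(1-2wV_j)(1-g(t))\ge1-g(t)-2wV_j.$$
Also $A(x_i)\ge A(t)$, since $x_i\ge t$. Using P1, we get
$$\alpha_i+\beta_j-\big(h_i+m_i-x_i-\bar f_j\big)\ge1-\frac1e+\gamma-\gamma\,\frac{(w-t)^2+2(w-t)}{w^2}+\left(\frac1{2e}-2w-\frac\gamma{w^2}\right)V_j.$$
The fraction multiplying $\gamma$ is zero for $t=w$, and it is always at most $1+2/w=401$. The coefficient of $V_j$ is at least $0.1739-40000\gamma=\theta+0.06$. ∎

### 3.2 The Guarantee

**Theorem 3.3.** *Let $M$ be a nonempty matching of $G$. For each online vertex $j$ covered by $M$, let $d_j$ be the number of its neighbors that are covered by $M$.*

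1. *If $d_j\le d$ for all such $j$, then*
$$\mathbb E[\mathrm{ALG}]\ge\left(1-\frac1e+\frac1{4000(d+100)}\right)|M|.$$
2. *If $\bar d$ is the average of the numbers $d_j$, then*
$$\mathbb E[\mathrm{ALG}]\ge\left(1-\frac1e+\frac1{5\cdot10^6\,\bar d}\right)|M|.$$

*Proof.* Let $q'_j$ and $q''_j$ be the sums of $\delta_{lj}$ over the vertices $l$ that are covered and not covered by $M$, respectively. Apply part 3 of Lemma 3.2 to the edges of $M$, and part 2 to the uncovered vertices. The terms $0.06\,V_r$ pay for the right side of P2, so
$$\mathbb E[\mathrm{ALG}]\ge\sum_{ij\in M}\left(1-\frac1e+\gamma-401\gamma\,\mathbf 1\{t_j<w\}+\theta V_j+\frac{q''_j}{e}\right).$$

Suppose that $t_j<w$. Then $\pi_j=0$ and $V_j\le w$, so $q'_j+q''_j=1-2wV_j\ge1-2w^2$. By Cauchy–Schwarz, $V_j\ge(q'_j)^2/d_j$. Since $2\theta\le1/e$, $d_j\ge1$, and $q'_j+q''_j\le1$, we have
$$\theta V_j+\frac{q''_j}e\ge\frac\theta{d_j}\big((q'_j)^2+2q''_j\big)\ge\frac\theta{d_j}(q'_j+q''_j)^2\ge\frac{0.9999\,\theta}{d_j}.$$
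Therefore
$$\mathbb E[\mathrm{ALG}]\ge\left(1-\frac1e+\gamma\right)|M|-\sum_{ij\in M}\left(401\gamma-\frac{0.9999\,\theta}{d_j}\right)^+. \tag{2}$$

For part 1, take $\gamma=1/(4000(d+100))$. Then $\theta\ge0.1139\,d/(d+100)$, and every term of the sum in (2) is zero.

For part 2, take $\gamma=1/(4\cdot10^6\,\bar d)$. Then $0.9999\,\theta\ge0.1$. By the AM–GM inequality, $401\gamma-0.1/d_j\le(401\gamma)^2d_j/0.4$. So the sum in (2) is at most $0.11\,\gamma|M|$, and $0.89\,\gamma\ge1/(5\cdot10^6\,\bar d)$. ∎

**Corollary 3.4.** *The best ratio of randomized integral algorithms is $1-1/e+\Theta(1/d)$ on each of the following classes: graphs of online degree at most $d$, graphs of offline degree at most $d$, and graphs of arboricity at most $d$.*

*Proof.* Let $M$ be a maximum matching. The number $\bar d\,|M|$ counts the edges induced by the $2|M|$ vertices of $M$. So $\bar d\le2d$ in each class, and Theorem 3.3 gives the lower bound. The $d\times d$ upper triangular graphs belong to all three classes, so the result of [Fei19] stated in Section 1.2 gives the upper bound. ∎

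## 4 Upper Bound for Integral Matchings for Online Degree $d$

We now show that integral algorithms lose $\Omega(1/d)$ against the fractional ratio on the phased instances.

**Theorem 4.1.** *For every $d\ge2$, we have $\Gamma_d\le1-(1-1/d)^d-1/(729\,d)$.*

*Proof.* By averaging, it suffices to bound a deterministic algorithm on the random instance of Section 2.1. We may assume that the algorithm is greedy, meaning that it matches an arriving vertex whenever possible. Indeed, a greedy algorithm can simulate any given algorithm and copy its choice whenever that vertex is still unmatched. It then matches a superset of the offline vertices.

**The recurrence.** Consider the numbers of unmatched members of the active groups. An arrival replaces a number $U$ by $(U-1)^+$. The later steps of the phase are uniformly random and independent across blocks. So these numbers form a Markov chain whose law does not depend on the greedy algorithm.

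In this chain, the number of a group at the start of phase $t$ depends only on transitions in groups that agree with it in coordinates $t,\dots,T$. Hence the numbers within a block are independent and identically distributed.

Let $U_t$ be the number of an active group at the start of phase $t$. Put $U'_t=(U_t-1)^+$, $\mu_t=\mathbb EU'_t$, and $p_t=\mu_t/d$. Then $U_1=d$, and in distribution
$$U_{t+1}=U'_t-B+B'. \tag{3}$$
Here $B$ is Bernoulli with mean $U'_t/d$ given $U'_t$, and $B'$ is an independent Bernoulli variable with mean $p_t$. These laws do not depend on $T$.

With $\mu_0=d$, we get $\mathbb EU_{t+1}=\mu_t$ and $\mu_{t-1}-\mu_t=\Pr[U_t>0]\in[0,1]$. In particular,
$$\varepsilon_t:=\mu_t-(d-t)^+\ge0.$$
A vertex that retires in phase $t$ stays unmatched with probability $p_t$. Letting $T\to\infty$ and using (1), we obtain
$$\Gamma_d\le1-\frac1{d^2}\sum_{t\ge1}W_t\mu_t=1-\left(1-\frac1d\right)^d-\frac1{d^2}\sum_{t\ge1}W_t\varepsilon_t. \tag{4}$$
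For $d=2$ we have $\varepsilon_2=1/4$, so the last term is at least $1/32$ in absolute value. From now on, let $d\ge3$.

Put $S_t=\mathbb EU_{t+1}^2$. From $U_t^2=(U'_t)^2+2U'_t+\mathbf 1\{U_t>0\}$ and (3), we get
$$S_t=S_{t-1}-2\mu_t-(\mu_{t-1}-\mu_t)-\frac2d\operatorname{Var}(U'_t)+2p_t(1-p_t). \tag{5}$$

**The first $d$ phases.** For $0\le t\le d$, let $D_t=S_t-(d-t)^2$, so $D_0=0$. The map $U\mapsto(U-1)^+$ is 1-Lipschitz and $\mu_{t-1}\ge d-t+1$. Hence $\operatorname{Var}(U'_t)\le\operatorname{Var}(U_t)\le D_{t-1}$. Also $p_t(1-p_t)\ge t(d-t)/d^2-\varepsilon_t/d$. So (5) gives
$$D_t\ge\left(1-\frac2d\right)D_{t-1}-3\varepsilon_t+\frac{2t(d-t)}{d^2}.$$
We unroll this inequality and use $(1-2/d)^u\ge1-2u/d$:
$$S_d+3\sum_{t\le d}\varepsilon_t\ge\sum_{u=0}^{d-1}\left(1-\frac2d\right)^u\frac{2u(d-u)}{d^2}\ge\sum_{0\le u\le d/2}\frac{u(d-2u)}{d^2}\ge\frac{d^2-4}{24d}\ge\frac{5d}{216}. \tag{6}$$
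For the third inequality, the sum of $u(d-2u)$ equals $(d^3-4d)/24$ for even $d$ and $(d^3-d)/24$ for odd $d$.

**The later phases.** For $t\ge d$ we have $\varepsilon_t=\mu_t$. All the numbers lie in $[0,d]$, so $\operatorname{Var}(U'_t)\le d\mu_t$ and $S_t\le d\mu_t$. By (5),
$$W_tS_{t-1}-W_{t+1}S_t=W_t\left(S_{t-1}-S_t+\frac{S_t}d\right)\le W_t\big(5\mu_t+\mu_{t-1}-\mu_t\big).$$
Summing over $t>d$ gives
$$W_{d+1}S_d\le5\sum_{t>d}W_t\varepsilon_t+W_{d+1}\varepsilon_d.$$
The sequence $W_t$ decreases and $W_{d+1}\ge8/27$. So (6) yields
$$5\sum_{t\ge1}W_t\varepsilon_t\ge W_{d+1}\Big(S_d+4\sum_{t\le d}\varepsilon_t\Big)\ge\frac8{27}\cdot\frac{5d}{216}=\frac{5d}{729}.$$
The theorem now follows from (4). ∎

## 5 Open Questions

For large $d$, our bounds place $d\,(\Gamma_d-1+1/e)$ between $1/4000-o(1)$ and $1/(2e)-1/729+o(1)$. Does this quantity converge, and what is its limit? The exact value of $\Gamma_3$ is also unknown. Are the phased instances the worst case for every $d$, as they are for $d=2$?

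Our algorithm differs from Ranking on a small part of each vertex. Does Ranking itself have an advantage of order $1/d$? Does Theorem 3.3 extend to graphs with weights on the offline vertices?

## A Properties of Levels and Weights

**Lemma A.1.** *For all $S\subseteq L$ and all $r$, we have $\Pr[S\subseteq Z_r]\le\prod_{l\in S}(1-x_l^r)$.*

*Proof.* We use induction on $r$, the case $r=0$ being trivial. Let $a=\sum_{l\in S}a_{lr}$ and $P=\prod_{l\in S}(1-x_l^{r-1})$. For all $H\ge0$,
$$\frac1{\max\{H,1/2\}}\ge2-H. \tag{7}$$
So if $S\subseteq Z_{r-1}$, then no vertex of $S$ is picked in round $r$ with probability at most $1-a(2-H_r(Z_{r-1}))$. Expanding $H_r$ gives
$$\Pr[S\subseteq Z_r]\le\big((1-a)^2+a\pi_r\big)\Pr[S\subseteq Z_{r-1}]+a\sum_{l\in L\setminus S}a_{lr}\Pr[S\cup\{l\}\subseteq Z_{r-1}].$$
All coefficients are nonnegative, so we can apply the inductive hypothesis. We have $a_{lr}(1-x_l^{r-1})=c(\delta_{lr})$, and
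$$\pi_r+\sum_{l\notin S}c(\delta_{lr})=1-\sum_{l\in S}c(\delta_{lr})\le1-(1-w)a.$$
Thus $\Pr[S\subseteq Z_r]\le P\,\psi(a)$, where $\psi(a)=1-a+wa^2$.

For $a,a'\in[0,1/(1-w)]$,
$$\psi(a)\psi(a')-\psi(a+a')=aa'\big((1-wa)(1-wa')-2w\big)\ge0.$$
Since $\psi(a_{lr})\ge0$, adding one vertex at a time gives $\psi(a)\le\prod_{l\in S}\psi(a_{lr})$.

It remains to show that $\psi(a_{lr})\le1-\delta/(1-x)$, where $\delta=\delta_{lr}$ and $x=x_l^{r-1}$. For $\delta=0$ both sides are one. For $\delta>0$ the inequality is equivalent to $(1+2w\delta)^2\le2(1-x)$, which holds because $\delta,x\le w$. ∎

*Proof of P1.* Lemma A.1 with $S=\{l\}$ gives $m_l\ge x_l$. It also gives
$$\mathbb EH_r(Z_{r-1})\le\pi_r+\sum_lc(\delta_{lr})=1.$$
By (7), the token $\hat r$ is picked with probability at least $\pi_r(2-\mathbb EH_r(Z_{r-1}))\ge\pi_r$. ∎

## B Properties of Ranking

For an item $k$, let $\kappa_{kj}(Z)=f_j(Z-k)-f_j(Z)$ be its *influence* on $j$. Removing an offline vertex from $Z$ deletes it from $\mathrm{Rank}(Z)$. Removing a token adds an online vertex.

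**Lemma B.1.** *The following hold for every $Z\subseteq I$.*

1. *We have $0\le f_j(Z)\le1-w$ and $\kappa_{kj}(Z)\ge0$.*
2. *For every item $k$, we have $\sum_j\kappa_{kj}(Z)\le1$.*
3. *For every online vertex $j$, we have $\sum_{l\in L}\kappa_{lj}(Z)\le1$.*
4. *If $ij\in E$ and $i\in Z$, then $\mathbb E_y[g(y_i)\mathbf 1\{i\text{ is matched in }\mathrm{Rank}(Z)\}]\ge f_j(Z-i)/(1-w)$.*

*Proof.* The bounds on $f_j$ hold because $w\le g(w)\le g(s_j)\le1$.

Fix the ranks. At every time, the offline vertices available in $\mathrm{Rank}(Z-k)$ form a subset of those available in $\mathrm{Rank}(Z)$. Indeed, if the run with the larger set takes a vertex of the smaller set, then the other run takes the same vertex. So $s_j$ does not decrease for any $j$ present in both runs, which proves part 1. Moreover, every offline vertex other than $k$ that is matched in $\mathrm{Rank}(Z)$ is also matched in $\mathrm{Rank}(Z-k)$.

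For part 2, write
$$\sum_{j:\,\hat j\notin Z}\big(g(s_j)-g(w)\big)=(1-g(w))\,|\{j:\hat j\notin Z\}|-\sum_{l\text{ matched}}(1-g(y_l)).$$
If $k$ is an offline vertex, its removal leaves the first term unchanged, and the last sum loses at most the term of $k$. If $k$ is a token, the first term grows by at most one and the last sum does not decrease. In both cases the total grows by at most one.

For part 3, assume that $\hat j\notin Z$, as otherwise all terms are zero. Let $\epsilon>0$. Replace each rank $y$ by $w+(1+\epsilon)(y-w)$, which preserves their order. Then delete the vertices whose new rank exceeds one.

This keeps each offline vertex of $Z$ independently with probability $1/(1+\epsilon)$, and the kept vertices have independent uniform ranks in $[w,1]$. The deleted vertices ranked above all kept ones, so the matches to kept vertices are unchanged. Hence the new value of $s_j$ is
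$$\min\{1,\;w+(1+\epsilon)(s_j-w)\}\le s_j+\epsilon.$$
Let $Z^\epsilon$ be the resulting random subset of $Z$. Since $g$ is 1-Lipschitz on $[0,1]$,
$$f_j(Z)+\epsilon\ge\mathbb Ef_j(Z^\epsilon)=f_j(Z)+\epsilon\sum_{l\in L}\kappa_{lj}(Z)+O(\epsilon^2).$$
Letting $\epsilon\to0$ proves part 3.

Part 4 is the argument of [DJK13]. Again assume that $\hat j\notin Z$. Fix all ranks except $y_i$, and let $s$ be the value of $s_j$ in $\mathrm{Rank}(Z-i)$. If $i$ stays unmatched in $\mathrm{Rank}(Z)$, then the two runs coincide. This is impossible for $y_i<s$, because $j$ would take $i$. So the expectation over $y_i$ is at least
$$\frac1{1-w}\int_w^sg(y)\,dy=\frac{g(s)-g(w)}{1-w}.\qquad∎$$

## C Proof of Property P2

If $ij\in M$ and $\pi_j=0$, then $\bar f_j=0$, and the term of $ij$ in P2 is nonnegative by P1. In Steps 1–5 we fix an edge $ij\in M$ with $\pi_j>0$, so that $x_i=w$. Step 6 sums over these edges.

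We write $\|\cdot\|$ for the Euclidean norm. Let $\mathsf A=(a_{lr})$ be the matrix with rows $l\in L$ and columns $r\in R$, and let $\rho_l$ be the norm of its row $l$. By Observation 1, $\rho_l\le\omega$. The operator norm of a nonnegative matrix is at most the geometric mean of its largest row sum and its largest column sum. So the operator norm of $\mathsf A$ is at most
$$\sqrt{\omega/(1-w)}\le\nu:=0.072.$$

### The protected process

In the *protected process*, every round is conditioned on not picking $i$. From a state $Z\ni i$, it picks $k\in Z-i$ with probability $a_{kr}/K_r(Z)$, where
$$K_r(Z)=\max\{H_r(Z),1/2\}-a_{ir}=\max\{H_r(Z-i),\,1/2-a_{ir}\}.$$
Note that $1/K_r(Z)\le1/(1/2-\omega)\le\lambda:=2.03$. We write $\mathbb E_i$ and $\operatorname{Cov}_i$ for this process, and keep $\mathbb E$ for the real one. Let
$$\eta_r(Z)=\frac{a_{ir}}{\max\{H_r(Z),1/2\}},\qquad\sigma=\prod_r\big(1-\eta_r(Z_{r-1})\big)\in[1-2\omega,\,1].$$
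Comparing the probabilities of trajectories shows that every function $\Phi$ of the trajectory satisfies
$$\mathbb E[\mathbf 1\{i\in Z_n\}\,\Phi]=\mathbb E_i[\sigma\,\Phi]. \tag{8}$$
In particular, $\mathbb E_i\sigma=1-m_i$. Put $F=f_j(Z_n)$.

### Step 1: Reduction to a covariance

We claim that
$$h_i+m_i-x_i-\bar f_j\ge\frac{\operatorname{Cov}_i(\sigma,F)}{1-w}. \tag{9}$$

We construct the real process $Z'_r$ from the protected process $Z_r$ with extra independent randomness. While $i$ is unpicked, the real process picks $i$ with probability $\eta_r(Z_{r-1})$, and otherwise copies the protected one. Given the protected trajectory, it never picks $i$ with probability $\sigma$, and then $Z'_n=Z_n$.

Once $i$ is picked, we maintain $Z'_r\supseteq Z_r-i$. This holds in the round in which $i$ is picked. Later, $Z'\supseteq Z-i$ implies $K_r(Z)\le\max\{H_r(Z'),1/2\}$. So every $k\in Z-i$ is at least as likely to be picked by the protected process as by the real one. We can therefore let the real process pick such a $k$ only when the protected one does, which preserves the inclusion.

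By part 1 of Lemma B.1, this coupling gives
$$\bar f_j\le\mathbb E_i\big[F+(1-\sigma)\,\kappa_{ij}(Z_n)\big].$$
By part 4 of Lemma B.1 and (8),
$$h_i\ge\frac{\mathbb E_i\big[\sigma\,(F+\kappa_{ij}(Z_n))\big]}{1-w}.$$
Since $\sigma\ge1/2$, the terms with $\kappa_{ij}$ contribute a nonnegative amount to $h_i-\bar f_j$. Thus
$$h_i-\bar f_j\ge\frac{\mathbb E_i[\sigma F]}{1-w}-\mathbb E_iF=\frac{\operatorname{Cov}_i(\sigma,F)}{1-w}-(m_i-w)\,\frac{\mathbb E_iF}{1-w}.$$
Now (9) follows from $m_i\ge w=x_i$ and $F\le1-w$.

### Step 2: Runs that differ in one item

Consider an *upper* protected run in state $Z$ and a *lower* one in state $Z-l$, where $l\in Z-i$ is any item. We call $l$ the *discrepancy*. Write $K=K_r(Z)$ and $K'=K_r(Z-l)$, so that $0\le K-K'\le a_{lr}$. We couple round $r$ as follows.

- If the upper run picks an item other than $l$, or nothing, then the lower run does the same.
- If the upper run picks $l$, then the lower run uses fresh randomness to pick $k\in Z-i-l$ with probability
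$$\frac{a_{kr}/K'-a_{kr}/K}{a_{lr}/K}=\frac{a_{kr}(K-K')}{a_{lr}K'}\le\frac{a_{kr}}{K'}\le\lambda a_{kr}.$$
These probabilities add up to at most one. With the remaining probability, it picks nothing.

Both runs have the correct law. Given the whole upper trajectory, the discrepancy stays at $l$ until the round $r$ in which $l$ is picked. It then either disappears or moves to an item $k$, and the latter has conditional probability at most $\lambda a_{kr}$. A discrepancy that has moved to a token never moves again.

For $Z\ni i$, define
$$u_r(Z)=\mathbb E_i\Big[\prod_{r'>r}\big(1-\eta_{r'}(Z_{r'-1})\big)\;\Big|\;Z_r=Z\Big],\qquad F_r(Z)=\mathbb E_i[F\mid Z_r=Z].$$
These are understood as expectations for the process started from $Z$ after round $r$. The coupling shows that $u_r$ is nondecreasing and $F_r$ is nonincreasing in $Z$. Moreover, $u_r$ does not depend on the tokens of rounds up to $r$.

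### Step 3: The effect of one vertex on $\sigma$

For $l\in L-i$, let
$$b_{lr}=\max_{Z\ni i}\big(u_r(Z)-u_r(Z-l)\big),\qquad b_l=\max_{0\le r\le n}b_{lr}.$$
Put $b_i=0$. Note that $b_{ln}=0$.

We have $u_{r-1}(Z)=(1-\eta_r(Z))\,\mathbb E_i[u_r(Z_r)\mid Z_{r-1}=Z]$. The map $H\mapsto1/\max\{H,1/2\}$ is 4-Lipschitz, so $\eta_r(Z-l)-\eta_r(Z)\le4a_{ir}a_{lr}$. In the coupling of Step 2, the discrepancy moves from $l$ to $k$ in round $r$ with probability at most $\lambda^2a_{lr}a_{kr}$. Therefore
$$b_{l,r-1}\le b_{lr}+a_{lr}\zeta_r,\qquad\text{where }\zeta_r=4a_{ir}+\lambda^2\sum_{k\in L}a_{kr}b_k.$$
Summing over the rounds gives $b\le\mathsf A\zeta$ entrywise. Hence $\|\zeta\|\le4\rho_i+\lambda^2\nu^2\|\zeta\|$. We have shown that
$$b\le\mathsf A\zeta,\qquad\|\zeta\|\le\frac{4\rho_i}{1-\lambda^2\nu^2}. \tag{10}$$

### Step 4: Decomposing the covariance

Let $\sigma_r\le1$ be the product of the first $r$ factors of $\sigma$. It is determined before the pick of round $r$. The Doob martingales of $\sigma$ and $F$ are $\sigma_ru_r(Z_r)$ and $F_r(Z_r)$, so
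$$\operatorname{Cov}_i(\sigma,F)=\sum_r\mathbb E_i\Big[\sigma_r\operatorname{Cov}_i\big(u_r(Z_r),F_r(Z_r)\mid Z_{r-1}\big)\Big].$$

Fix $Z=Z_{r-1}$, and let $k$ and $k'$ be two independent outcomes of round $r$. If an outcome $k$ is that nothing is picked, then $Z-k$ means $Z$. The negative of the conditional covariance equals
$$\frac12\,\mathbb E_{k,k'}\Big[\big(u_r(Z-k')-u_r(Z-k)\big)\big(F_r(Z-k)-F_r(Z-k')\big)\Big].$$
The product is positive only if both factors have the same sign, and swapping $k$ and $k'$ flips both signs. So this expression is at most
$$\mathbb E_{k,k'}\Big[\big(u_r(Z-k')-u_r(Z-k)\big)^+\big(F_r(Z-k)-F_r(Z-k')\big)^+\Big].$$

By monotonicity, the first factor is at most $u_r(Z)-u_r(Z-k)$. This is at most $b_k$ for $k\in L$, and it is zero for the other outcomes. The second factor is at most $F_r(Z-k'-k)-F_r(Z-k')$. The state $Z-k'$ has the conditional law of $Z_r$, and $k=l$ has probability at most $\lambda a_{lr}$. Hence
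$$-\operatorname{Cov}_i(\sigma,F)\le\lambda\sum_{l\in L-i}\sum_ra_{lr}\,b_l\;\mathbb E_i\big[F_r(Z_r-l)-F_r(Z_r)\big].$$

The last expectation is at most $F_0(I-l)-F_0(I)$. To see this, start the coupling of Step 2 from $I$ and $I-l$. If $l\in Z_r$, then the lower state after round $r$ is exactly $Z_r-l$. If $l\notin Z_r$, then the integrand above is zero, while the coupled difference is nonnegative. Using $\sum_ra_{lr}\le\omega$, we conclude that
$$-\operatorname{Cov}_i(\sigma,F)\le\lambda\omega\sum_{l\in L-i}b_l\big(F_0(I-l)-F_0(I)\big). \tag{11}$$

### Step 5: Following the discrepancy

Fix the upper trajectory. For an item $k$, let
$$Y_k=\sum_{l\in L-i}b_l\,\Pr[\text{the discrepancy started at }l\text{ is ever at }k\mid\text{upper trajectory}].$$
If the final discrepancy is $k$, then the two final values of $f_j$ differ by $\kappa_{kj}(Z_n)$. So (11) gives
$$-\operatorname{Cov}_i(\sigma,F)\le\lambda\omega\;\mathbb E_i\Big[\sum_{k\in I}Y_k\,\kappa_{kj}(Z_n)\Big]. \tag{12}$$

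Let $\ell(r)$ be the offline vertex picked in round $r$, and put $\xi_r=Y_{\ell(r)}$. If no offline vertex is picked, we interpret both $\xi_r$ and $\rho_{\ell(r)}$ as zero. By Step 2,
$$Y_l\le b_l+\lambda\sum_ra_{lr}\xi_r\quad(l\in L),\qquad Y_{\hat r}\le\lambda\pi_r\xi_r.$$
With (10), this gives $(Y_l)_{l\in L}\le\mathsf A(\zeta+\lambda\xi)$ entrywise. Each vertex is picked at most once, so
$$\|\xi\|\le\|(Y_l)_{l\in L}\|\le\nu\,\|\zeta+\lambda\xi\|.$$
It follows that
$$\|\zeta+\lambda\xi\|\le\frac{\|\zeta\|}{1-\lambda\nu}\le\frac{4\rho_i}{(1-\lambda^2\nu^2)(1-\lambda\nu)}\le4.8\,\rho_i.$$
By Cauchy–Schwarz and $\rho_i\le\omega$, on every trajectory we have
$$Y_l\le4.8\,\rho_i\rho_l\quad(l\in L),\qquad Y_{\hat r}\le4.8\,\lambda\omega\,\rho_{\ell(r)}\,\mathbf 1\{\pi_r>0\}.$$

Define the following nonnegative function of the trajectory:
$$X_{ij}=\sum_{l\in L}\rho_i\rho_l\,\kappa_{lj}(Z_n)+\lambda\omega\sum_{r:\,\pi_r>0}\rho_{\ell(r)}\,\kappa_{\hat rj}(Z_n).$$
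By (8) and $\sigma\ge1-2\omega$, we have $\mathbb E_iX_{ij}\le\mathbb EX_{ij}/(1-2\omega)$. Combining this with (9) and (12) gives
$$h_i+m_i-x_i-\bar f_j\ge-\frac{4.8\,\lambda\omega}{(1-w)(1-2\omega)}\,\mathbb EX_{ij}\ge-0.051\,\mathbb EX_{ij}. \tag{13}$$

### Step 6: Summing over the matching

The expectations in (13) refer to the real process, so they are taken under the same measure for all edges of $M$.

For the first part of $X_{ij}$, use $\rho_i\rho_l\le(\rho_i^2+\rho_l^2)/2$. Apply part 3 of Lemma B.1 to the terms with $\rho_i^2$, and part 2 to the terms with $\rho_l^2$. Since $M$ is a matching,
$$\sum_{ij\in M}\sum_{l\in L}\rho_i\rho_l\,\kappa_{lj}(Z_n)\le\sum_{l\in L}\rho_l^2.$$

For the second part, use part 2 of Lemma B.1 and $\Pr[\ell(r)=l]\le2a_{lr}$:
$$\mathbb E\sum_{ij\in M}\sum_{r:\,\pi_r>0}\rho_{\ell(r)}\,\kappa_{\hat rj}(Z_n)\le\sum_{r:\,\pi_r>0}\sum_{l\in L}2a_{lr}\rho_l\le2\sum_{l\in L}\rho_l^2.$$
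The last inequality holds because $a_{lr}\le\rho_l$ and, by Observation 1, each $l$ has positive weight in at most one round with $\pi_r>0$.

Finally, $\sum_l\rho_l^2\le1.0051^2\sum_rV_r$. Summing (13) over the edges, we obtain
$$\sum_{ij\in M}\big(h_i+m_i-x_i-\bar f_j\big)\ge-0.051\,(1+2\lambda\omega)\,1.0051^2\sum_rV_r\ge-0.06\sum_rV_r.$$
This proves P2 and completes the proof of Lemma 3.1. ∎
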